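\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\title{There are infinitely many Smith brothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A base-$g$ Smith number is a composite number whose base-$g$ digit sum equals the total of the digit sums of its prime factors. We prove that, in every base, infinitely many pairs of consecutive integers are both Smith numbers. We also obtain the lower bound $x/(\log x)^{C}$ for the number of such pairs up to $x$, and the same bound for pairs at any fixed distance.
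\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A guiding principle in number theory is that the digits of $n$, the factorisation of $n$ and the factorisation of $n+1$ should be independent, apart from congruence constraints.

Much is known about two of these at a time. Mauduit and Rivat \cite{MR} proved that digit sums of primes are equidistributed in the admissible residue classes, and Drmota, Mauduit and Rivat \cite{DMR} counted primes with a given digit sum near the average; see \cite{MS} for several bases. Correlations of multiplicative functions at $n$ and $n+1$ were bounded on logarithmic average by Tao \cite{Tao}, with stronger savings by Helfgott and Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pil}, and recently for ordinary averages in \cite{OA1}. The weighted graphs of \cite{OA2} save arbitrary powers of the logarithm, and Walsh \cite{Wal} has applied them to shifted convolutions of divisor functions.

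This paper concerns a problem involving all three. Let $s(n)$ be the base-$g$ digit sum of $n$, and put
\[S(n):=\sum_{p^{j}\Vert n}j\,s(p).\]
A \emph{base-$g$ Smith number} is a composite $n$ with $S(n)=s(n)$. These were introduced in base $10$ by Wilansky \cite{Wil}, and McDaniel \cite{McD} constructed infinitely many; see also \cite{CL} and \cite[B49]{Guy}. Two consecutive Smith numbers are called \emph{Smith brothers}, the first decimal pair being $728=2^{3}\cdot7\cdot13$ and $729=3^{6}$. Many pairs have been tabulated \cite{OEIS}, but as far as we know their infinitude has remained open in every base.

\begin{theorem}\label{main}
For every $g\geq2$ there are infinitely many $n$ such that $n$ and $n+1$ are both base-$g$ Smith numbers.
\end{theorem}

We find these pairs among the integers up to $x$ having a single digit sum $K$, where
\begin{equation}\label{Kcond}
K\equiv0\md{g-1}\quad\text{and}\quad\Big|K-\frac{g-1}{2}\log_{g}x\Big|\leq g.
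\end{equation}
Theorem \ref{main} follows from the case $h=1$, $k_{1}=k_{2}=0$ of the next result.

\begin{theorem}\label{count}
For each $g\geq2$ there is a constant $C=C(g)$ with the following property. Fix integers $h\geq1$ and $k_{1},k_{2}$, let $x$ be sufficiently large, and let $K$ satisfy \eqref{Kcond}. Then for at least $x/(\log x)^{C}$ integers $m\leq x$, both $m$ and $m+h$ are composite and
\[s(m)=K,\qquad S(m)=s(m)+k_{1},\qquad S(m+h)=s(m+h)+k_{2}.\]
\end{theorem}

One expects the number of Smith brothers up to $x$ to have order $x/\log x$. We do not prove this, and the method does not treat three consecutive integers.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. For real $t$, $\Vert t\Vert$ is the distance to $\Z$; for vectors and matrices, $\Vert\cdot\Vert$ is the $\ell^{2}$ norm and the operator norm. Implied constants may depend on $g,h,k_{1},k_{2}$, and on any fixed exponent $A$ in use. We set $[R]=\{1,\ldots,R\}$ and
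\[L=\log x,\quad\delta=10^{-3},\quad a=\lfloor L^{1/5}\rfloor,\quad\gamma_{0}=L^{-1/2+5\delta},\]
\[P=\exp(L^{\delta}),\quad H=\lceil\exp(L^{15\delta})\rceil,\quad x_{1}=x^{19/20}.\]
An integer is \emph{rough} if it has no prime factor up to $\exp(L^{1/10})$. Let $\vartheta(n)=\log n$ for prime $n$ and $\vartheta(n)=0$ otherwise. Let $\vartheta^{\sharp}$ be the indicator function of the rough integers divided by their density. Standard tools used without a reference can be found in \cite{IK}.

\section{An overview of the proof}
Once $s(m)=K$ is fixed, the condition $S(m)=s(m)$ becomes $S(m)=K$, which is detected by the completely multiplicative functions $e(\gamma S(m))$. Fixing a digit sum for such a purpose is the device used for Niven numbers in \cite{MPS,Th}. As in Thomas \cite{Th}, a target close to the average allows a short set of digits to be ignored, because the local limit law is flat there.

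We prescribe $S(m)$, $S(m+h)$ and $s(m)$ in turn. Each condition has probability about $L^{-1/2}$, so a small power of $L$ is not a sufficient saving. We obtain larger savings by weighting $m$ and $m+h$ towards integers with many small prime factors. This idea comes from \cite{OA2}, and builds on the graphs of \cite{Tao,HR,Pil}; see also \cite{OA1}. The function $s(m)$ is not multiplicative, so it has to be carried on the edges of the graph. We prove the graph estimates that allow this in Sections \ref{graph} and \ref{minor}.

\subsection{A weighted count}
Let $R=\lceil200\log L\rceil$. Partition the primes $p\equiv1\md{g-1}$ in $(\exp(L^{13\delta}),\exp(L^{14\delta})]$ into sets $\cP_{1},\ldots,\cP_{R}$ such that
\[1\ll_{g}V_{i}:=\sum_{p\in\cP_{i}}\frac1p\leq1.\]
For $J\subseteq[R]$, let $\Sigma_{J}$ be the set of products $\prod_{i\in J}p_{i}$ with $p_{i}\in\cP_{i}$. Put
\[V_{J}=\prod_{i\in J}V_{i},\qquad\pi_{J}=(3/4)^{|J|}(1/4)^{R-|J|},\qquad\Gamma=\prod_{i\leq R}\frac{2}{V_{i}}=L^{O_{g}(1)}.\]
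The elements of $\Sigma_{J}$ have size $H^{o(1)}$.

Let $\cP_{0}$ be the set of primes $p\equiv1\md{g-1}$ in $(L^{\delta},2L^{\delta}]$, and let $\cL$ be the set of products of $r$ distinct primes of $\cP_{0}$. Write $Y=L^{r\delta}$ and $\Delta=|\cL|$. For fixed $r$ we have $\Delta\asymp Y/(\log L)^{r}$, so we can fix $r=r(g)$ such that
\begin{equation}\label{rchoice}
\Delta\geq\Gamma^{4}L^{40}.
\end{equation}

A \emph{core} is an integer in $[x/H^{2},xH^{2}]$ with no prime factor in $\cP_{0}\cup\cdots\cup\cP_{R}$. A \emph{weight} is a pair $(\psi,F)$, where $\psi$ is completely multiplicative with $|\psi|=1$, and $F$ is supported on cores with $|F|\leq L^{2}$. Define
\[f_{J}(\ell\sigma u)=\frac{\psi(\ell\sigma)F(u)}{\sqrt{\Delta\sigma u}}\qquad(\ell\in\cL,\ \sigma\in\Sigma_{J},\ u\text{ a core}),\]
and $f_{J}=0$ elsewhere. Then $f_{J}$ is supported on $[x/H^{2},xH^{3}]$, and
\begin{equation}\label{fsize}
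|f_{J}(m)|^{2}\leq L^{5}/m,\qquad\Vert f_{J}\Vert^{2}\leq L^{5}.
\end{equation}
Given a second weight $(\psi',F')$ and a function $\Phi$, set
\[\cC(\Phi):=\sum_{J\subseteq[R]}\frac{\pi_{J}}{V_{J}^{2}}\sum_{m}f_{J}(m)f'_{J}(m+h)\Phi(m).\]
All our estimates are uniform in the two weights. In Section \ref{graph} we replace the shift $h$ by an average of shifts.

\begin{prop}\label{free}
Suppose that $|\Phi|\leq2$ and that $\Phi$ is constant on each real interval $[jg^{a},(j+1)g^{a})$. Then $\cC(\Phi)\ll L^{-12}+L^{O(1)}\sup|\cT|$, where
\[\cT=\frac1Z\sum_{Z<z\leq2Z}\beta(z)\sum_{m}f_{J}(m)f'_{J}(m+hz)\Phi(m/z),\]
and the supremum is over $J\subseteq[R]$, $\exp(L^{13\delta})\leq Z\leq H$ and coefficients $|\beta|\leq1$.
\end{prop}

\subsection{The digit sum of $m$}
Let $\varepsilon_{j}(n)$ be the coefficient of $g^{j}$ in the expansion of $n$. For $X\in\{x,x_{1}\}$ put $a_{X}=\lfloor\log_{g}X\rfloor-a$ and
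\[s_{X}^{*}(n)=\sum_{a\leq j<a_{X}}\Big(\varepsilon_{j}(n)-\frac{g-1}{2}\Big).\]
For $X/H^{3}\leq n\leq XH^{3}$ we have
\begin{equation}\label{middle}
s(n)=\frac{g-1}{2}\log_{g}X+s_{X}^{*}(n)+O(a).
\end{equation}
If $n$ is uniform modulo $g^{a_{X}}$, the terms of $s_{X}^{*}(n)$ are independent. Let $\omega_{X}(\gamma)=\E e(\gamma s_{X}^{*}(n))$ in this model, and for real $\xi\geq0$ define
\[\Phi_{\gamma,X}(\xi)=e\big(\gamma s_{X}^{*}(\lfloor\xi\rfloor)\big)-\omega_{X}(\gamma).\]
The minor arcs are $\mathfrak m=\{\gamma:\Vert(g-1)\gamma\Vert>\gamma_{0}\}$. We will fix all residues modulo $g-1$, so only the major arc at $0$ needs attention. The following two bounds are proved in Sections \ref{major} and \ref{minor}.

\begin{prop}\label{majorprop}
If $|\gamma|\leq\gamma_{0}$, then $\cC(\Phi_{\gamma,x})\ll L^{-12}$.
\end{prop}

\begin{prop}\label{minorprop}
If $\gamma\in\mathfrak m$, then $\cC(e(\gamma s(\cdot)))\ll L^{-12}$.
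\end{prop}

\subsection{The digit sums of the prime factors}
We control $S(m)$ and $S(m+h)$ through the largest prime factors of $m$ and $m+h$.

\begin{defn}
A sequence $\alpha$, which may depend on $x$, is \emph{balanced} if it is supported on $[x_{1}/H^{2},x_{1}H^{2}]$, if $|\alpha|\leq2L$, and if for every fixed $A$
\[\sum_{n\in\mathcal A}\alpha(n)n^{it}\ll NL^{-A}\]
uniformly for $N\geq1$, $|t|\leq N^{1.1}$ and progressions $\mathcal A\subseteq(N,2N]$ of difference at most $L^{A}$.
\end{defn}

\begin{prop}\label{balprop}
Suppose that $F$ or $F'$ has the form $u\mapsto\sum_{u=cbn}\alpha_{1}(c)\alpha_{2}(b)\alpha(n)$, where every product $cbn$ that occurs is a core. Suppose that $|\alpha_{1}|,|\alpha_{2}|\leq1$, that $\alpha_{1}$ is supported on primes in $(P,2P]$, that $\alpha_{2}$ is supported on $[x^{1/20},Lx^{1/20}]$, and that $\alpha$ is balanced. Then $\cC(1)\ll L^{-12}$.
\end{prop}

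\begin{prop}\label{primes}
The following sequences are balanced after restriction to the integers $n\equiv1\md{g-1}$ in any subinterval of $[x_{1}/H^{2},x_{1}H^{2}]$, uniformly in $\gamma$ and the subinterval:
\begin{enumerate}
\item[(i)] $\vartheta(n)e(\gamma s(n))$, for $\gamma\in\mathfrak m$;
\item[(ii)] $\vartheta(n)\Phi_{\gamma,x_{1}}(n)$, for $|\gamma|\leq\gamma_{0}$;
\item[(iii)] $\vartheta(n)-\vartheta^{\sharp}(n)$.
\end{enumerate}
\end{prop}

These two propositions are proved in the appendices. Section \ref{final} combines the estimates to give Theorem \ref{count}.

\section{A local limit theorem for weighted counts}
For a positive measure $\nu$ on a finite set, write $\nu(G)=\int G\,d\nu$.

\begin{lemma}\label{llt}
Let $X\in\{x,x_{1}\}$. Let $\Theta$ and $n\geq1$ be integer-valued functions on the support of $\nu$, with $\Theta\equiv0\md{g-1}$ and $\Theta=s_{X}^{*}(n)+O(a)$. Suppose that
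\[\nu(e(\gamma\Theta))\ll\nu(1)/L\quad(\gamma\in\mathfrak m),\qquad\nu(\Phi_{\gamma,X}(n))\ll\nu(1)/L\quad(|\gamma|\leq\gamma_{0}).\]
Then $\nu(\mathbf 1_{\Theta=0})\gg\nu(1)L^{-1/2}$.
\end{lemma}

\begin{proof}
We have $\nu(\mathbf 1_{\Theta=0})=(g-1)\int_{|\gamma|\leq1/(2g-2)}\nu(e(\gamma\Theta))\,d\gamma$. The minor arcs contribute $O(\nu(1)/L)$. On the remaining range $|\gamma|\leq\gamma_{0}/(g-1)$, the integrand is $\nu(1)(\omega_{X}(\gamma)+O(a\gamma_{0}))$, and
\[\omega_{X}(\gamma)=\exp\Big(-\frac{\pi^{2}(g^{2}-1)}{6}(a_{X}-a)\gamma^{2}+O(L\gamma^{4})\Big).\]
The integral of $\omega_{X}$ over this range is $\asymp L^{-1/2}$, while $a\gamma_{0}^{2}\leq L^{-3/4}$.
\end{proof}

To verify the second hypothesis we approximate $\Phi_{\gamma,X}$ by linear phases, smoothing the digits as in \cite{BK,DMR}.

\begin{lemma}\label{trig}
For $|\gamma|\leq\gamma_{0}$ there is a finite sum $\Psi(\xi)=\sum_{\theta}c_{\theta}e(\theta\xi)$, with $\theta\in g^{-a_{X}}\Z$ and $0<|\theta|\leq g^{-a/2}$, such that
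\[\sum_{\theta}|c_{\theta}|\leq\exp(L^{12\delta}),\qquad\E_{n\bmod g^{a_{X}}}|\Phi_{\gamma,X}(n)-\Psi(n)|\ll\exp(-L^{\delta}).\]
\end{lemma}

\begin{proof}
Let $D=\lceil L^{11\delta}\rceil$, and let $T$ be the Taylor polynomial of $t\mapsto e(\gamma t)$ of degree $D-1$. Independence gives $\E|s_{X}^{*}|^{D}\leq O(DL)^{D/2}$, whence
\[\E|e(\gamma s_{X}^{*})-T(s_{X}^{*})|\leq O(\gamma^{2}L/D)^{D/2}\leq e^{-D}.\]
The $j$th term of $s_{X}^{*}(n)$ is a fixed periodic step function evaluated at $n/g^{j+1}$. Replace this function by its Fej\'er mean of order $\lfloor g^{a/3}\rfloor$, and call the resulting sum $s^{**}$. Then $s^{**}\ll L$ and $\E|s_{X}^{*}-s^{**}|\ll Lg^{-a/4}$, so
\[\E|T(s_{X}^{*})-T(s^{**})|\leq L^{O(D)}g^{-a/4}\leq e^{-D}.\]
The coefficients of $s^{**}$ have absolute sum $O(L^{2})$, and its frequencies lie in $g^{-a_{X}}\Z$ and have size at most $g^{-2a/3}$. Hence $T(s^{**})$ has coefficients of absolute sum $L^{O(D)}$ and frequencies of size at most $g^{-a/2}$. Its constant term is its mean, which is $\omega_{X}(\gamma)+O(e^{-D})$. Removing this term gives $\Psi$.
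\end{proof}

\section{Averaging over the shift}\label{graph}
In this section we prove Proposition \ref{free}.

\subsection{Dilation graphs}
Let $\cQ$ consist of the products of primes of $\cP_{0}$ with all exponents less than $|\cP_{0}|$. Define $\cQ^{+}$ in the same way with exponents at most $|\cP_{0}|$, and let $Q_{0}=\prod_{p\in\cP_{0}}p^{|\cP_{0}|+1}$. Then $\cQ\cL\subseteq\cQ^{+}$, $|\cQ^{+}|\leq3|\cQ|$ and $Q_{0}\leq\exp(L^{2\delta})$. Write $Q(n)$ for the largest divisor of $n$ composed of primes of $\cP_{0}$. We lift $f_{J}$ to
\[\tilde f_{J}(Q\sigma u)=\frac{\psi(Q\sigma)F(u)}{\sqrt{|\cQ|\sigma u}}\qquad(Q\in\cQ^{+},\ \sigma\in\Sigma_{J},\ u\text{ a core}),\]
with $\tilde f_{J}=0$ elsewhere. This function is supported on $[x^{2/3},x^{2}]$ and satisfies
\begin{equation}\label{liftsize}
|\tilde f_{J}(n)|^{2}\leq L^{4}Q_{0}/n,\qquad\Vert\tilde f_{J}\Vert^{2}\leq V_{J}L^{5}.
\end{equation}

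For $d\in\bigcup_{J}\Sigma_{J}$, a \emph{$d$-edge} with \emph{label} $q\in\cQ$ is a pair $(n,n')$ with $n'=n+hqd$ and $Q(n),Q(n')\in q\cL$. The set of $d$-edges is periodic modulo $Q_{0}$. Since $q=Q(n)/\ell$ for some $\ell\in\cL$, we have the following fact.
\begin{itemize}
\item[$(*)$] Each integer begins at most $\Delta$ of the $d$-edges. Their other endpoints are distinct modulo every $p\in\cP_{1}\cup\cdots\cup\cP_{R}$ with $p\nmid d$. The same holds for the $d$-edges ending at a given integer.
\end{itemize}
For the second assertion, note that $p$ exceeds $h$ and every element of $\cL$.

The next lemma reduces bilinear forms on these graphs to matrices on short intervals.

\begin{lemma}\label{local}
Let $\exp(2L^{2\delta})\leq H_{0}\leq H$ be an integer. Let $M$ be a matrix indexed by the positive integers, with absolute row and column sums $L^{O(1)}$, which vanishes when $|n-n'|>H_{0}^{2/3}$. Let $M_{X}$ be its restriction to $(X,X+H_{0}]$. Suppose that, for each $X_{0}\geq x^{2/3}/2$, we have $\Vert M_{X}\Vert\leq\Xi$ for all but $O(X_{0}/H_{0})$ integers $X\in(X_{0},2X_{0}]$. Then
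\[\sum_{n,n'}\tilde f_{J}(n)M(n,n')\tilde f'_{J}(n')\ll\Xi V_{J}L^{5}+H_{0}^{-1/4}.\]
\end{lemma}

\begin{proof}
A pair $(n,n')$ in the support of $M$ lies in $H_{0}-|n-n'|$ of the intervals. By Schur's test, the sum is therefore $H_{0}^{-1}$ times the total of the forms associated with the $M_{X}$, up to an error $L^{O(1)}H_{0}^{-1/3}$. By Cauchy--Schwarz and \eqref{liftsize}, the $X$ with $\Vert M_{X}\Vert\leq\Xi$ contribute at most $\Xi V_{J}L^{5}$. Each other $X$ contributes $L^{O(1)}Q_{0}/X$, and these add up to $L^{O(1)}Q_{0}/H_{0}$.
\end{proof}

\subsection{A random matrix estimate}
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tro}. If $W_{p}$ are independent Hermitian $D\times D$ matrices with $\E W_{p}=0$, $W_{p}\leq B$ and $\Vert\sum\E W_{p}^{2}\Vert\leq v$, then $\sum W_{p}\leq t$ except with probability at most $D\exp(-t^{2}/(2v+2Bt/3))$. We apply it to a sum of resolvents, in the manner of the Birman--Schwinger principle.

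\begin{lemma}\label{matrix}
Let $\cP$ be a finite set of primes and $V=\sum_{p\in\cP}1/p$. Let $M_{0}$ and $M_{p}$, $p\in\cP$, be matrices indexed by $[H]$, of norm at most $1$, with $M_{p}(n,n')=0$ unless $p\mid n-n'$. Put
\[\bar M=\sum_{p\in\cP}\frac{M_{p}}{pV},\qquad M_{*}=\frac34M_{0}-\frac14\bar M.\]
Suppose that $\Vert M_{*}E\Vert,\Vert EM_{*}\Vert\leq\eta$ whenever $E$ is the projection onto a residue class modulo a prime of $\cP$. For each $p$ choose a class modulo $p$ uniformly and independently, and let $E_{p}$ project onto it. Let $\Pi$ project onto the integers lying in exactly one chosen class. Then
\[\Big\Vert\Pi\Big(\frac14\sum_{p}E_{p}M_{p}+\frac{M_{*}}{V}\Big)\Pi\Big\Vert\leq0.9\]
except with probability at most $2H\exp(-cV/\eta)$, where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Replace each matrix $M$ by $\left(\begin{smallmatrix}0&M\\M^{*}&0\end{smallmatrix}\right)$, and let the projections act on both copies of $[H]$. We may then assume that the matrices are Hermitian, and it is enough to bound the largest eigenvalue. Set
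\[G_{p}=(0.9-M_{p}/4)^{-1},\qquad T=\frac1V\sum_{p}E_{p}G_{p},\qquad\bar T=\E T=\sum_{p}\frac{G_{p}}{pV}.\]
Each $G_{p}$ commutes with $E_{p}$, and both $G_{p}$ and $\bar T$ lie between $1/1.15$ and $1/0.65$.

For $|t|\leq1/4$ we have $(0.9-t)^{-1}\leq(0.9+t)/0.7475\leq(0.8-t)^{-1}$. The middle expression is affine in $t$, so averaging gives $\bar T\leq(0.8-\bar M/4)^{-1}$. Therefore $M_{*}\leq0.75-\bar M/4\leq\bar T^{-1}-0.05$, and
\begin{equation}\label{ideal}
\bar T^{1/2}M_{*}\bar T^{1/2}\leq1-0.05/1.15\leq0.96.
\end{equation}

Let $U=|M_{*}|^{1/2}$, so that $\Vert U\Vert\leq1$ and $\Vert UE_{p}U\Vert=\Vert E_{p}|M_{*}|E_{p}\Vert\leq\eta$. The matrices $V^{-1}UE_{p}G_{p}U$ are independent and lie between $0$ and $2\eta/V$, and their means have sum at most $2$. Bernstein's inequality, with $B=2\eta/V$ and $v=4\eta/V$, shows that
\begin{equation}\label{sandwich}
UTU\leq U\bar TU+10^{-4}
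\end{equation}
outside an event of the stated probability.

Assume \eqref{sandwich}. For $f$ in the range of $\Pi$, put $f_{p}=E_{p}f$, $u=V^{-1/2}f$ and $\mathcal E=\sum_{p}\langle f_{p},G_{p}^{-1}f_{p}\rangle$. As $f$ is the orthogonal sum of the $f_{p}$, the required inequality is $\langle u,M_{*}u\rangle\leq\mathcal E$. Cauchy--Schwarz gives $|\langle u,w\rangle|^{2}\leq\mathcal E\langle w,Tw\rangle$ for every $w$, and so
\[|\langle Uu,w\rangle|^{2}\leq\mathcal E\big(\Vert\bar T^{1/2}Uw\Vert^{2}+10^{-4}\Vert w\Vert^{2}\big).\]
By duality, $Uu=U\bar T^{1/2}y_{1}+10^{-2}y_{2}$ for vectors with $\Vert y_{1}\Vert^{2}+\Vert y_{2}\Vert^{2}\leq\mathcal E$. Using \eqref{ideal}, we conclude that
\[\langle u,M_{*}u\rangle=\langle Uu,\operatorname{sgn}(M_{*})Uu\rangle\leq0.96\Vert y_{1}\Vert^{2}+0.025\Vert y_{1}\Vert\Vert y_{2}\Vert+10^{-4}\Vert y_{2}\Vert^{2}\leq\mathcal E.\qedhere\]
\end{proof}

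\subsection{Proof of Proposition \ref{free}}
We may assume that $|\Phi|\leq1$. Define
\[M_{d}^{(0)}(n,n')=\overline{\psi\psi'(qd)}\,\Phi\big(n/(qd)\big)\]
if $(n,n')$ is a $d$-edge with label $q$, and $0$ otherwise. Let $E_{p}$ project onto the multiples of $p$, and $\Pi_{j}$ onto the integers divisible by exactly one prime of $\cP_{j}$. For $d\in\Sigma_{J}$ with $J\subseteq\{j+1,\ldots,R\}$, define recursively
\begin{equation}\label{rec}
M_{d}^{(j)}=\Pi_{j}\Big(\frac14\sum_{p\in\cP_{j}}E_{p}M_{dp}^{(j-1)}+\frac{3}{4V_{j}}M_{d}^{(j-1)}-\frac{1}{4V_{j}}\sum_{p\in\cP_{j}}\frac{M_{dp}^{(j-1)}}{pV_{j}}\Big)\Pi_{j},
\end{equation}
and put $M=M_{1}^{(R)}$. The matrix $M_{d}^{(j)}$ vanishes unless $d\mid n-n'$ and $|n-n'|\leq H^{2/3}$.

By induction, each row of $|M_{d}^{(j)}|$ is bounded entrywise by a positive combination, of total mass at most $\Gamma$, of the corresponding rows for the graphs of $dz$-edges. Here $z$ is composed of primes of $\cP_{1}\cup\cdots\cup\cP_{j}$. The same is true of columns. By $(*)$, the absolute row and column sums are at most $\Gamma\Delta$. If $E$ projects onto a class modulo a prime $p\nmid d$ of $\cP_{j+1}$, then $(*)$ and Schur's test also give
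\begin{equation}\label{deloc}
\Vert M_{d}^{(j)}E\Vert,\ \Vert EM_{d}^{(j)}\Vert\leq\Gamma\Delta^{1/2}.
\end{equation}

We now verify the hypothesis of Lemma \ref{local} with $H_{0}=H$ and $\Xi=3(0.9)^{R}\Delta$. Fix a class modulo $Q_{0}$ and an interval $[ig^{a},(i+1)g^{a})$. Choose $X$ uniformly in this class, subject to $(X,X+H]$ lying in this interval. The $X$ omitted in this way have density $O(H/g^{a})$. After translation to $[H]$, the restrictions of the $M_{d}^{(0)}$ do not depend on $X$. Thus $M_{X}$ depends only on the residues of $X$ modulo the primes of $\cP_{1}\cup\cdots\cup\cP_{R}$.

\emph{Independent residues.} Consider first the model in which these residues are uniform and independent. Condition on the residues for $\cP_{1},\ldots,\cP_{j-1}$, and suppose that all the restricted matrices $M_{d}^{(j-1)}$ have norm at most $0.9^{j-1}\Delta$. Divide them by this quantity. By \eqref{deloc} and \eqref{rchoice}, Lemma \ref{matrix} applies to \eqref{rec} with
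\[\eta\leq\Gamma^{2}\Delta^{-1/2}+\max_{p\in\cP_{j}}\frac{1}{pV_{j}}\leq L^{-2}.\]
The second term accounts for the one summand of $\bar M$ whose prime is the modulus of $E$. There are at most $RH$ pairs $(j,d)$. By induction and the union bound, $\Vert M_{X}\Vert\leq0.9^{R}\Delta$ except with probability at most $e^{-L}$. Since always $\Vert M_{X}\Vert\leq\Gamma\Delta$, taking $k=\lceil\log H\rceil$ gives
\begin{equation}\label{trace}
\E\operatorname{tr}(M_{X}M_{X}^{*})^{k}\ll H(0.9^{R}\Delta)^{2k}.
\end{equation}

\emph{Passing to the integers.} We claim that \eqref{trace} also holds for the actual distribution of $X$. Expand the trace over $(n_{1},\ldots,n_{2k})\in[H]^{2k}$. Each term is $(\Gamma\Delta)^{2k}$ times a function $G$, with $|G|\leq1$, of the indicators of the distinct events $p\mid X+n_{i}$. As $(H\Gamma\Delta)^{2k}\leq\exp(L^{31\delta})$, it suffices to show that the two expectations of $G$ differ by $O(e^{-t})$, where $t=\lceil L^{40\delta}\rceil$.

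In the multilinear expansion of $G$, the coefficients of degree $j$ have size at most $2^{j}$. Discard the terms of degree at least $t$. At a point where exactly $w$ events occur, the error is zero if $w<t$, and otherwise at most
\[1+\sum_{j<t}2^{j}\binom wj\leq3^{t}\binom wt.\]
In the model, $3^{t}\E\binom wt\leq(6kR)^{t}/t!\leq e^{-t}$. Both $\binom wt$ and the truncation of $G$ are polynomials of degree at most $t$ in the indicators, with coefficients of absolute sum at most $\exp(L^{55\delta})$. Each monomial is zero or the indicator of one residue class to a modulus coprime to $Q_{0}$, so its two expectations differ by $O(Q_{0}/g^{a})$. This proves the claim.

Markov's inequality now shows that $\Vert M_{X}\Vert>3(0.9)^{R}\Delta$ with probability $O(1/H)$. Lemma \ref{local} gives
\begin{equation}\label{small}
\frac{1}{\Delta V_{[R]}}\sum_{n,n'}\tilde f_{[R]}(n)M(n,n')\tilde f'_{[R]}(n')\ll0.9^{R}L^{5}+H^{-1/5}\ll L^{-12}.
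\end{equation}

\emph{Expanding the form.} The projections $\Pi_{j}$ fix both functions in \eqref{small}. In expanding \eqref{rec}, let $J$ be the set of indices at which we take the second or third term, and $I\subseteq J$ the set at which we take the third. The primes chosen have products $d\in\Sigma_{[R]\setminus J}$ and $z\in\Sigma_{I}$. An edge with label $q$ then has $n=qdm$ and $n'=qd(m+hz)$, and
\[\tilde f_{[R]}(n)\tilde f'_{[R]}(n')=\frac{\Delta\,\psi\psi'(qd)}{|\cQ|d}f_{J}(m)f'_{J}(m+hz).\]
Conversely, every $q$, $d$, $z$, $m$ for which the right side is nonzero gives such an edge. Summing over $q$ and $d$, the left side of \eqref{small} becomes
\[\sum_{I\subseteq J\subseteq[R]}\Big(-\frac13\Big)^{|I|}\frac{\pi_{J}}{V_{J}^{2}V_{I}}\sum_{z\in\Sigma_{I}}\frac{\overline{\psi\psi'(z)}}{z}\sum_{m}f_{J}(m)f'_{J}(m+hz)\Phi(m/z).\]
The terms with $I=\emptyset$ add up to $\cC(\Phi)$. Splitting $z$ dyadically in the other terms completes the proof. \qed

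\section{Major arcs contribution}\label{major}
In this section we prove Proposition \ref{majorprop}. By Proposition \ref{free}, it suffices to show that $\cT\ll L^{O(1)}\exp(-L^{\delta})$ when $\Phi=\Phi_{\gamma,x}$. We may restrict $m$ to a range $(M,2M]$ with $M\geq x/(2H^{2})$.

Take $\Psi$ from Lemma \ref{trig}. Since $M/z\geq g^{a_{x}}$, that lemma and \eqref{fsize} allow us to replace $\Phi(m/z)$ by $\Psi(\lfloor m/z\rfloor)$. As $|\theta|\leq g^{-a/2}$, we may then replace this by $\Psi(m/z)$. It remains to show that each phase $e(\theta m/z)$ contributes $O(L^{5}Z^{-1/4})$, because $\sum|c_{\theta}|\leq\exp(L^{12\delta})$ and $Z\geq\exp(L^{13\delta})$.

Write $\sum_{m}=Z^{-1}\int_{M/2}^{2M}\sum_{\xi<m\leq\xi+Z}d\xi$. In the inner sum we have $e(\theta m/z)=e(\theta\xi/z)+O(g^{-a/2})$, and this error is acceptable. Put
\[G(\xi)=\sup_{\eta}\Big|\sum_{Z<z\leq2Z}\beta(z)e(\theta\xi/z+\eta z)\Big|.\]
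For fixed $\xi$, both $m$ and $m+hz$ lie in an interval of length $O(Z)$. By Parseval's identity and \eqref{fsize}, the double sum over $m$ and $z$ is $O(L^{5}ZG(\xi)/M)$. The contribution of the phase is therefore $O(L^{5}Z^{-1}\E G(\xi))$, with $\xi$ uniform on $[M/2,2M]$.

The fourth power of the supremum of a trigonometric polynomial of length $O(Z)$ is $O(Z)$ times its fourth moment. Hence
\[\E G(\xi)^{4}\ll Z\sum_{z_{1}+z_{2}=z_{3}+z_{4}}\Big|\E\,e\Big(\theta\xi\Big(\frac1{z_{1}}+\frac1{z_{2}}-\frac1{z_{3}}-\frac1{z_{4}}\Big)\Big)\Big|.\]
The combination of reciprocals vanishes only if $\{z_{1},z_{2}\}=\{z_{3},z_{4}\}$, and otherwise has size at least $(2Z)^{-4}$. Since $|\theta|M\gg g^{a}/H^{2}\geq Z^{5}$, we obtain
\[\E G(\xi)^{4}\ll Z\big(Z^{2}+Z^{7}/(|\theta|M)\big)\ll Z^{3}.\]
Thus $\E G(\xi)\ll Z^{3/4}$, as required. \qed

\section{Minor arcs contribution}\label{minor}
In this section we prove Proposition \ref{minorprop}. On the minor arcs, the digit sums attached to edges with different labels behave like independent random signs. Put
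\[H_{0}=\lceil\exp(2L^{2\delta})\rceil,\qquad k=\lceil\log H_{0}\rceil,\qquad B=\lfloor L^{3\delta}\rfloor,\qquad K_{1}=\lfloor\tfrac12\log_{g}x\rfloor.\]

\subsection{Digit sums of many multiples}
Exponential sums of the following kind were studied by Dartyge and Tenenbaum \cite{DT}. We need a bound in which the number of multipliers grows and their size exceeds every power of $L$.

\begin{lemma}\label{multiples}
For $1\leq i\leq2k$, let $1\leq c_{i}\leq g^{B/2}$ and $0\leq b_{i}\leq g^{B/2}$ be integers with $(c_{i},g)=1$, and let $\epsilon_{i}=\pm1$. Suppose that $\varphi(c_{1})\geq0.9c_{1}$, and that $c_{i}\leq2c_{1}$ and $c_{1}\nmid c_{i}$ for $i\geq2$. Let $t$ be a uniform integer in $[t_{0}g^{K_{1}},(t_{0}+1)g^{K_{1}})$, where $t_{0}\geq0$ is an integer, and put $W(t)=\sum_{i}\epsilon_{i}s(c_{i}t+b_{i})$. Then for $\gamma\in\mathfrak m$,
\[\E\,e(\gamma W(t))\ll g^{-B/3}.\]
\end{lemma}

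\begin{proof}
Call $t$ \emph{typical} if $\Vert c_{i}t/g^{j}\Vert>2g^{-B/2}$ for all $i$ and all $B\leq j\leq K_{1}$. Since $(c_{i},g)=1$, this fails with probability $O(kK_{1}g^{-B/2})=O(g^{-B/3})$. For typical $t$ and $j$ in this range,
\begin{equation}\label{floor}
\lfloor(c_{i}t+b_{i})/g^{j}\rfloor=\lfloor c_{i}t'/g^{j}\rfloor\quad\text{for all real }t'\text{ with }|t'-t|\leq g^{j-B}.
\end{equation}
Now $s(n)=\sum_{j<K_{1}}\varepsilon_{j}(n)+s(\lfloor n/g^{K_{1}}\rfloor)$. Apply \eqref{floor} with $t'$ obtained by setting the lowest $j-B$ digits of $t$ to zero. We see that $W$ agrees, at typical $t$, with a sum $\tilde W$ of functions each depending on at most $B+1$ consecutive digits among the $K_{1}$ free digits of $t$.

Mark the positions $w=3B,6B,\ldots$ up to $K_{1}-2$. Let $\rho_{w}$ be the modulus of the average of $e(\gamma\tilde W)$ over the digit in position $w$. No term of $\tilde W$ involves two marked digits, and $\rho_{w}$ depends only on the digits within distance $B$ of $w$. So the $\rho_{w}$ are independent, and
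\begin{equation}\label{product}
|\E\,e(\gamma\tilde W)|\leq\prod_{w}\E\rho_{w}.
\end{equation}
For real $\xi\geq0$, let
\[D(\xi)=\sum_{i}\epsilon_{i}\big(s(\lfloor c_{i}\xi\rfloor+c_{i})-s(\lfloor c_{i}\xi\rfloor)\big).\]
By \eqref{floor}, if $t$ is typical then $W(t+g^{w})-W(t)=D(\xi)$ whenever $t\leq g^{w}\xi<t+1$. Comparing consecutive values of the digit in position $w$ gives
\begin{equation}\label{gain}
1-\E\rho_{w}\gg\E\big(\mathbf 1_{\lfloor\xi\rfloor\not\equiv-1\md g}\Vert\gamma D(\xi)\Vert^{2}\big)-O(g^{-B/3}),
\end{equation}
where $\xi$ is uniform on an interval whose endpoints are multiples of $g^{2}$.

We bound this mean from below by finding isolated jumps of $D$. Let $\eta=1/(40k)$. Call $n_{0}\in[0,c_{1})$ \emph{good} if
\[(n_{0},c_{1})=1,\qquad n_{0}\not\equiv c_{1}\md g,\qquad\Vert c_{i}n_{0}/c_{1}\Vert>\eta\quad(i\geq2).\]
The first two conditions exclude proportions at most $0.1$ and $0.5$. The first also ensures that $\Vert c_{i}n_{0}/c_{1}\Vert\neq0$. For each $i$, at most $2\eta c_{1}$ residues satisfy $0<\Vert c_{i}n_{0}/c_{1}\Vert\leq\eta$. So at least $0.3c_{1}$ residues are good.

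Take $n\equiv n_{0}\md{c_{1}}$ with $n_{0}$ good and $n\equiv g\md{g^{2}}$, and consider the interval $|\xi-n/c_{1}|\leq\eta/(2c_{1})$. On it, $\lfloor\xi\rfloor=(n-n_{0})/c_{1}\not\equiv-1\md g$, and $\lfloor c_{i}\xi\rfloor$ is constant for $i\geq2$. At its midpoint, $\lfloor c_{1}\xi\rfloor$ passes from $n-1$ to $n$. We have
\[s(n)-s(n-1)=1-(g-1),\qquad s(n+c_{1})-s(n+c_{1}-1)=1,\]
so $D$ jumps by $\epsilon_{1}(g-1)$. Hence $\Vert\gamma D(\xi)\Vert\geq\gamma_{0}/2$ on one half of the interval.

These intervals are disjoint and occupy a proportion $\gg1/k$ of the range of $\xi$. By \eqref{gain}, $1-\E\rho_{w}\gg\gamma_{0}^{2}/k$. Since $\gamma_{0}^{2}K_{1}/(kB)\gg L^{5\delta}$, the lemma follows from \eqref{product}.
\end{proof}

\subsection{Proof of Proposition \ref{minorprop}}
Define $M(n,n')=\overline{\psi\psi'(q)}\,e(\gamma s(n/q))$ on the $1$-edges with label $q$, and $0$ elsewhere. Substituting $n=qm$ gives
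\begin{equation}\label{minorlift}
\sum_{m}f_{J}(m)f'_{J}(m+h)e(\gamma s(m))=\frac1\Delta\sum_{n,n'}\tilde f_{J}(n)M(n,n')\tilde f'_{J}(n').
\end{equation}
At the cost of a factor $L$, we restrict the labels to one range $(Q_{1},2Q_{1}]$.

Let $X=Q_{0}t+X'$, with $0\leq X'<Q_{0}$ fixed and $t$ distributed as in Lemma \ref{multiples}. The labelled graph on $(X,X+H_{0}]$ does not depend on $t$. The trace of $(M_{X}M_{X}^{*})^{k}$ is a sum over at most $H_{0}\Delta^{2k}$ closed walks of length $2k$, whose edges are traversed alternately forwards and backwards. An edge with label $q$ beginning at $X+n$ carries the digit sum of
\[(Q_{0}/q)t+(X'+n)/q.\]
If some label occurs exactly once in a walk, Lemma \ref{multiples} applies with that edge listed first. Indeed, $\prod_{p\in\cP_{0}}(1-1/p)\to1$, and each ratio $c_{i}/c_{1}$ with $i\geq2$ lies in $(1/2,2)$ and differs from $1$. These walks contribute $O(H_{0}\Delta^{2k}g^{-B/3})=O(1)$ to the expected trace.

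Every other walk uses at most $k$ labels. There are at most $4^{k}$ ways to choose the steps at which a new label appears. There are at most $\Delta$ choices at each such step, and at most $k\leq\Delta$ at each remaining step. Hence
\[\E\operatorname{tr}(M_{X}M_{X}^{*})^{k}\ll H_{0}(4k\Delta)^{k}.\]
By Markov's inequality, Lemma \ref{local} applies with $\Xi=6(k\Delta)^{1/2}$. So \eqref{minorlift} is $O(L^{7}\Delta^{-1/2})$. Since $\sum_{J}\pi_{J}V_{J}^{-2}\leq\Gamma^{2}$, the proposition follows from \eqref{rchoice}. \qed

\section{Restricting to Smith numbers}\label{final}
In this section we deduce Theorem \ref{count}.

\subsection{The choice of factors}\label{choice}
Choose $k_{0}\equiv1\md{g-1}$ with $k_{0}=\frac{g-1}{40}\log_{g}x+O(1)$. From now on, $b,b'$ range over the primes in $(x^{1/20},2x^{1/20}]$ with digit sum $k_{0}$, and $c,c'$ over the primes $\equiv1\md{g-1}$ in $(P,2P]$. By \cite[Theorem 1.1]{DMR}, if $(k_{0},g-1)=1$ and $k_{0}=\frac{g-1}{2}\log_{g}X+O(1)$, then the number of primes up to $X$ with digit sum $k_{0}$ is asymptotic to a positive constant, depending on $g$, times $X/(\log X)^{3/2}$. Hence
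\begin{equation}\label{masses}
\sum_{b}\frac1b\gg L^{-3/2},\qquad\sum_{c}\frac1c\gg L^{-\delta},\qquad\sum_{\ell\in\cL}\frac1\ell\gg L^{-\delta}.
\end{equation}

Next we fix the size of $\sigma\in\Sigma_{J}$ and the residue of $|J|$ modulo $g-1$. For $p\in\cP_{1}\cup\cdots\cup\cP_{R}$, choose an integer $\lambda(p)\equiv1\md{g-1}$ within $g$ of $gR\log p$. Set $\lambda(p)=0$ for other primes, and extend $\lambda$ completely additively. Then
\[\log\sigma=\lambda(\sigma)/(gR)+O(1),\qquad\lambda(\sigma)\equiv|J|\md{g-1}.\]
The numbers $\pi_{J}/(V_{J}\sigma)$ add up to $1$, and $\lambda(\sigma)$ takes at most $L^{15\delta}$ values. So there is $\lambda_{0}$ with
\begin{equation}\label{lambda}
\sum_{J}\ \sum_{\sigma\in\Sigma_{J},\ \lambda(\sigma)=\lambda_{0}}\frac{\pi_{J}}{V_{J}\sigma}\geq L^{-15\delta}.
\end{equation}

Fix distinct primes $p_{*},p'_{*}\equiv1\md{2g(g-1)}$, and put $v=2hg^{h}(g-1)p_{*}^{i}$ and $v'=h(p'_{*})^{j}$. Since $s(p)\equiv p\md{g-1}$, we can choose $0\leq i,j\leq g-2$ so that
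\begin{equation}\label{vchoice}
S(v)+r+\lambda_{0}+3\equiv k_{1},\qquad S(v')+r+\lambda_{0}+3\equiv s(h)+k_{2}\md{g-1}.
\end{equation}
Finally, let $N=\kappa x_{1}/(PYe^{\lambda_{0}/(gR)})$, where $\kappa>0$ is a small constant.

A \emph{configuration} consists of a set $J\subseteq[R]$ and two factorisations
\[m=\ell\sigma u,\quad u=vcbn,\qquad m+h=\ell'\sigma'u',\quad u'=v'c'b'n',\]
in which $\ell,\ell'\in\cL$, $\sigma,\sigma'\in\Sigma_{J}$, $\lambda(\sigma)=\lambda_{0}$ and
\[N<n\leq2N,\qquad N/H<n'\leq NH,\qquad n\equiv n'\equiv1\md{g-1}.\]
For small enough $\kappa$ we have $x\ll m\leq x$. Let $\nu$ give this configuration the mass
\begin{equation}\label{nu}
\frac{\pi_{J}}{V_{J}^{2}\Delta}\cdot\frac{\vartheta(n)\vartheta(n')}{\sqrt{\sigma u\sigma'u'}}.
\end{equation}

Sums over configurations are averages of the sums $\cC(\Phi)$. Precisely, let $\alpha,\alpha'$ be bounded by $2L$ and supported on the rough values of $n,n'$ allowed above. Replace $\vartheta(n)\vartheta(n')$ in \eqref{nu} by
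\[\alpha(n)\alpha'(n')\,e\big(\gamma_{1}S(m/n)+\gamma_{2}S((m+h)/n')\big)\Phi(m).\]
The sum over all configurations is then
\begin{equation}\label{average}
\int_{0}^{1}e(-\tau\lambda_{0})\,\cC(\Phi)\,d\tau,
\end{equation}
where $\psi=e(\gamma_{1}S+\tau\lambda)$, $\psi'=e(\gamma_{2}S)$, $F(u)=\sum_{u=vcbn}e(\gamma_{1}S(vcb))\alpha(n)$, and $F'$ is defined likewise. Each $u$ or $u'$ that occurs is a core with $O(1)$ representations, so these are weights. Proposition \ref{balprop} applies to them if either $\alpha$ or $\alpha'$ is balanced.

\begin{lemma}\label{mass}
We have $\nu(1)\gg L^{-4}$.
\end{lemma}

\begin{proof}
By \eqref{average} and Propositions \ref{balprop} and \ref{primes}(iii), we may replace $\vartheta(n)$ and then $\vartheta(n')$ by $\vartheta^{\sharp}$, with total error $O(L^{-12})$.

Put $U=\ell\sigma cbv/h$ and $U'=\ell'\sigma'c'b'v'/h$, and keep only the terms with $(U,U')=1$. We have $2(g-1)\mid U$ and $U'\equiv1\md{g-1}$. The solutions of $U'n'-Un=1$ with $n\equiv1\md{g-1}$ have the form
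\[n=n_{0}+(g-1)U't,\qquad n'=n'_{0}+(g-1)Ut.\]
The condition $N<n\leq2N$ places $t$ in an interval of length $\asymp N/U'\geq x^{0.8}$, and the conditions on $n'$ then hold automatically. The product $nn'$ is coprime to $g-1$. It vanishes on at most one class of $t$ modulo $2$, and on at most two classes modulo any other prime. By the fundamental lemma of the sieve, $\sum_{t}\vartheta^{\sharp}(n)\vartheta^{\sharp}(n')\gg N/U'$.

Since $\sigma'u'\asymp\sigma u\asymp\sigma cbN$, the total is
\[\gg\sum_{J}\frac{\pi_{J}}{V_{J}^{2}\Delta}\sum_{\substack{\ell,\sigma,c,b\\\lambda(\sigma)=\lambda_{0}}}\frac{1}{\sigma cb}\sum_{\substack{\ell',\sigma',c',b'\\(U,U')=1}}\frac{1}{\ell'\sigma'c'b'}.\]
Coprimality excludes $r$ primes of $\cP_{0}$, one prime of each $\cP_{i}$ with $i\in J$, and one value each of $c'$ and $b'$. This changes the inner sum by a bounded factor. By \eqref{masses} and \eqref{lambda}, the total is $\gg L^{-3-18\delta}$.
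\end{proof}

\subsection{Proof of Theorem \ref{count}}
On the support of $\nu$, define
\[\Theta_{1}=S(m)-K-k_{1},\qquad\Theta_{2}=S(m+h)-K-s(h)-k_{2},\qquad\Theta_{3}=s(m)-K.\]
Each of $m/v$ and $(m+h)/v'$ is a product of $r+|J|+3$ primes, all congruent to $1$ modulo $g-1$. Also $g-1\mid m$. So \eqref{Kcond} and \eqref{vchoice} show that every $\Theta_{i}$ is divisible by $g-1$. Moreover, $S(m)=s(n)+k_{0}+O(a)$, and similarly for $m+h$. By \eqref{middle},
\[\Theta_{1}=s_{x_{1}}^{*}(n)+O(a),\qquad\Theta_{2}=s_{x_{1}}^{*}(n')+O(a),\qquad\Theta_{3}=s_{x}^{*}(m)+O(a).\]

Let $\nu_{0}=\nu$, and let $\nu_{i}$ be the restriction of $\nu_{i-1}$ to $\{\Theta_{i}=0\}$. We claim that $\nu_{i}(1)\gg L^{-4-i/2}$ for $i\leq3$. By Lemmas \ref{mass} and \ref{llt}, it suffices to show that the two sums in the hypothesis of Lemma \ref{llt}, for $\nu_{i-1}$ and $\Theta_{i}$, are $O(L^{-12})$. Detect the earlier conditions by $\mathbf 1_{\Theta_{j}=0}=\int_{0}^{1}e(\gamma_{j}\Theta_{j})\,d\gamma_{j}$. As $S(n)=s(n)$ for prime $n$, each sum becomes an average of expressions \eqref{average}.

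For $i=1$ we have $\Phi=1$, and $\alpha$ is one of the sequences in Proposition \ref{primes}(i) and (ii). Proposition \ref{balprop} gives the bound. For $i=2$ the same argument applies to $\alpha'$. For $i=3$ we have $\Phi=e(\gamma s(\cdot))$ or $\Phi=\Phi_{\gamma,x}$, and we use Proposition \ref{minorprop} or \ref{majorprop}. This proves the claim.

On the support of $\nu_{3}$, both $m$ and $m+h$ are composite. Since $g^{h}\mid m$ and $h<g^{h}$, we have $s(m+h)=s(m)+s(h)$. Thus $m$ satisfies all the conditions of the theorem. Each $m$ comes from at most one configuration of positive mass, and that mass is $O(\Gamma^{2}L^{3}/x)$. The number of such $m$ is therefore $\gg x/(\Gamma^{2}L^{9})$. As $\Gamma=L^{O_{g}(1)}$, the theorem follows. \qed

\appendix
\section{Proof of Proposition \ref{balprop}}
We follow the approach of \cite{MaRa,MRT}. Suppose that $F$ has the stated form; the argument for $F'$ is identical. By Proposition \ref{free}, it suffices to show that $\cT\ll L^{-A}$ for every $A$ when $\Phi=1$. With $\hat f(\theta)=\sum_{m}f(m)e(m\theta)$, we have
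\[\cT=\int_{0}^{1}\hat f_{J}(\theta)\hat f'_{J}(-\theta)G(\theta)\,d\theta,\qquad G(\theta)=\frac1Z\sum_{z}\beta(z)e(hz\theta).\]
By the large sieve, the set where $|G|>L^{-A}$ is covered by $O(L^{2A})$ intervals $I=[\theta_{0}-1/Z,\theta_{0}+1/Z]$. By \eqref{fsize} and Cauchy--Schwarz, it is enough to prove, for every $A$ and $\theta_{0}$, that
\begin{equation}\label{arc}
\int_{I}|\hat f_{J}(\theta)|^{2}\,d\theta\ll L^{-A}.
\end{equation}

Put $w=\ell\sigma b$ and split $w$ and $n$ dyadically. Then $f_{J}$ is a sum of $O(L^{2})$ functions
\[f(m)=\sum_{m=cwn}\frac{\alpha_{1}(c)\alpha_{3}(w)\alpha(n)}{\sqrt{cwn}},\qquad W<w\leq2W,\quad N<n\leq2N,\]
with $|\alpha_{3}|\leq L$ and $x^{1/20}\leq W\leq x^{1/19}$. Let $f_{0}$ be the convolution formed from $w$ and $n$ alone. The second moment bound for the divisor function gives $\Vert f_{0}\Vert^{2}\ll L^{7}$, and similarly $\Vert f\Vert^{2}\ll L^{12}$.

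Let $A'$ be large in terms of $A$. Suppose first that $\Vert q\theta_{0}\Vert>4P/Z$ for all $1\leq q\leq L^{A'}$. By Cauchy--Schwarz,
\[\int_{I}|\hat f|^{2}\leq\sum_{c}\int_{I}|\hat f_{0}(c\theta)|^{2}\,d\theta\leq\frac1P\sum_{c}\int_{cI}|\hat f_{0}|^{2}.\]
If $cI$ and $c'I$ meet modulo $1$, then $c=c'$ or $|c-c'|>L^{A'}$. So the right side is $O(L^{7-A'})$, as required.

Otherwise, $I$ lies within $1/H_{1}:=5P/Z$ of a fraction with denominator $q\leq L^{A'}$. Split $c,w,n$ into classes modulo $q$. It now suffices to save an arbitrary power of $L$ in $\int_{|\eta|\leq1/H_{1}}|\hat f(\eta)|^{2}d\eta$ for each of the $q^{3}$ pieces. Put $M=PWN$. Gallagher's lemma, followed by the Plancherel argument in the proof of \cite[Lemma 14]{MaRa}, gives
\[\int_{|\eta|\leq1/H_{1}}|\hat f(\eta)|^{2}\,d\eta\ll\frac1M\int_{-\infty}^{\infty}|D(t)|^{2}\min\Big(1,\frac{M}{H_{1}|t|}\Big)^{2}dt,\qquad D(t)=\sum_{m}f(m)m^{it}.\]
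By the mean value theorem for Dirichlet polynomials, $|t|>T:=WN$ contributes $O(L^{12}P^{2}/H_{1}^{2})$, which is negligible.

Factor $D=D_{1}D_{2}D_{3}$ according to $c,w,n$, and let $A''$ be arbitrary. The $t\in[-T,T]$ with $|D_{1}(t)|\leq P^{1/2}L^{-A''}$ contribute $O(L^{7-2A''})$, by the mean value theorem for $D_{2}D_{3}$. The remaining integral is bounded by a constant times a sum over a $1$-separated set $\mathcal U$ on which $|D_{1}|>P^{1/2}/V$, where $V=L^{A''}$. By \cite[Lemma 8]{MaRa}, for a polynomial supported on primes in $(P,2P]$ such a set satisfies
\[|\mathcal U|\ll T^{2\log(2V)/\log P}V^{2}\exp\Big(\frac{2\log T\log\log T}{\log P}\Big)=x^{o(1)}.\]
Van der Corput's estimates give $\sum_{W<w\leq2W}w^{it}\ll W/|t|+W^{1-\epsilon}$ for $1\leq|t|\leq W^{22}$, with an absolute $\epsilon>0$. The Hal\'asz--Montgomery inequality therefore gives $\sum_{t\in\mathcal U}|D_{2}(t)|^{2}\ll WL^{3}$. Finally $|D_{1}|\ll P^{1/2}$, and $D_{3}(t)\ll N^{1/2}L^{-A''}$ because $\alpha$ is balanced and $T\leq N^{1.1}$. The remaining contribution is thus $O(L^{3-2A''})$. This proves \eqref{arc}. \qed

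\section{Proof of Proposition \ref{primes}}
The restrictions to a subinterval and to a class modulo $g-1$ can be absorbed into the progression $\mathcal A\subseteq(N,2N]$, whose difference is then some $q\leq gL^{A}$.

For (i) and (ii), we must bound sums $\sum_{n\in\mathcal A}\vartheta(n)G(n)n^{it}$ with $|G|=1$. Detect the residue class by Dirichlet characters, and apply Vaughan's identity with both parameters $N^{1/3}$. The characters and $n^{it}$ are multiplicative, so they are absorbed into the coefficients of the bilinear sums. The sum is then $O(\epsilon NL^{O(1)}+N^{0.6})$ provided that
\begin{gather}
\sum_{d\leq qN^{1/3}}\max_{\mathcal A_{d}}\Big|\sum_{n\in\mathcal A_{d}}G(n)n^{it}\Big|\ll\epsilon NL^{O(1)},\label{typeI}\\
\sum_{M_{1}<m_{1}\leq2M_{1}}\ \sum_{M_{2}<m_{2}\leq2M_{2}}\beta_{1}(m_{1})\beta_{2}(m_{2})G(m_{1}m_{2})\ll\epsilon NL^{O(1)}.\label{typeII}
\end{gather}
Here $\mathcal A_{d}$ ranges over the progressions of difference $d$ in $(N,2N]$, while $|\beta_{i}|\leq1$, $M_{1}M_{2}\asymp N$ and $M_{1},M_{2}\gg N^{1/3}$.

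\emph{Part (i).} Take $G(n)=e(\gamma s(n))$ and $\epsilon=N^{-c\gamma_{0}^{2}}$, for a small $c=c(g)>0$. We use the type II estimate of \cite[Proposition 3.2]{DMR}, with the dependence on $\gamma$ made explicit in Section 3 of that paper. There is $c'=c'(g)>0$ such that, for $1/3\leq j_{1}/(j_{1}+j_{2})\leq1/2$ and $|\beta|\leq1$,
\[\sum_{g^{j_{1}-1}<m_{1}\leq g^{j_{1}}}\Big|\sum_{g^{j_{2}-1}<m_{2}\leq g^{j_{2}}}\beta(m_{2})G(m_{1}m_{2})\Big|\ll_{g}(j_{1}+j_{2})\,g^{(j_{1}+j_{2})(1-c'\Vert(g-1)\gamma\Vert^{2})}.\]
Since $G(gn)=G(n)$, we may multiply the shorter variable by a bounded power of $g$ to reach this range. This gives \eqref{typeII}.

For \eqref{typeI}, choose powers $T_{1}\asymp N^{0.01}$ and $T_{2}\asymp N^{0.7}$ of $g$. Split the integers into blocks $n=n_{0}+n_{1}+T_{1}n_{2}$, with $T_{1}T_{2}\mid n_{0}$ and $0\leq n_{i}<T_{i}$ for $i=1,2$. Incomplete blocks contribute $O(N^{0.71}L)$. On each block,
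\[n^{it}=(n_{0}+T_{1}n_{2})^{it}e^{itn_{1}/n_{0}}+O(N^{-0.1}).\]
So we may replace the summand by $G_{1}(n_{1})G_{2}(n_{2})$, where $|G_{2}|=1$ and $G_{1}$ is $G$ times a linear phase.

The Fourier transform of $G_{1}$ on $[0,T_{1})$ is a product of geometric sums of length $g$, with frequencies $\theta_{j}$ satisfying $g\theta_{j}-\theta_{j+1}=(g-1)\gamma$. Of any two consecutive frequencies, one has $\Vert\theta_{j}\Vert\geq\gamma_{0}/(g+1)$. This gives Gelfond's bound $\sup|\hat G_{1}|\ll\epsilon T_{1}$. The sum over any class modulo $d$ in the block is therefore
\[\ll\frac{\epsilon T_{1}}{d}\sum_{j\bmod d}|\hat G_{2}(T_{1}j/d)|=\frac{\epsilon T_{1}}{d'}\sum_{j\bmod d'}|\hat G_{2}(j/d')|,\qquad d'=\frac{d}{(d,T_{1})}.\]
Each $d'$ arises from $L^{O(1)}$ values of $d$, and $(qN^{1/3})^{2}\leq T_{2}$. Reducing the fractions and applying Cauchy--Schwarz and the large sieve, the sum over $d$ is $O(\epsilon T_{1}T_{2}L^{O(1)})$. Summing over blocks gives \eqref{typeI}. Since $\log(1/\epsilon)\gg L^{10\delta}$, part (i) follows.

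\emph{Part (ii).} By Lemma \ref{trig}, it suffices to treat $G(n)=e(\theta n)$ with $g^{a/2}/N\leq|\theta|\leq g^{-a/2}$, and to obtain $\epsilon=\exp(-L^{1/7})$. Vinogradov's bilinear estimate bounds \eqref{typeII} by
\[\ll NL\big(|\theta|+N^{-1/3}+(N|\theta|)^{-1}\big)^{1/2},\]
which is acceptable. If $|t|\geq\epsilon^{-2}$, the second derivative test bounds the inner sum of \eqref{typeI} by $O(|t|^{1/2}+N/(d|t|^{1/2}))$. This suffices because $|t|\leq N^{1.1}$. If $|t|<\epsilon^{-2}$, partial summation bounds \eqref{typeI} by
\[\ll\epsilon^{-2}\sum_{d\leq qN^{1/3}}\min\Big(\frac Nd,\frac{1}{\Vert d\theta\Vert}\Big)\ll\epsilon^{-2}L\big(N|\theta|+qN^{1/3}+|\theta|^{-1}\big),\]
which is also acceptable.

\emph{Part (iii).} Both functions vanish on $\mathcal A$ unless its residue class is reduced. Let $A'$ be large in terms of $A$. For $|t|\leq L^{A'}$, the Siegel--Walfisz theorem and the fundamental lemma give the same main term for $\vartheta$ and $\vartheta^{\sharp}$ on every subinterval, with an arbitrary logarithmic saving. Partial summation then gives the result.

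For $L^{A'}<|t|\leq N^{1.1}$ we bound the two sums separately. The Vinogradov--Korobov zero-free region and Siegel's theorem give $O(N/|t|+NL^{-A})$ for $\vartheta$. By the fundamental lemma, $\vartheta^{\sharp}$ may be replaced by a sieve weight $\sum_{d\mid n,\,d\leq N^{0.1}}\lambda_{d}$ with $|\lambda_{d}|\leq L$, at a total cost of $O(NL^{-A})$. The second derivative test then gives $O(LN^{0.65}+NL^{2}|t|^{-1/2})$. This completes the proof. \qed

\end{document}
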